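\documentclass[]{article}
\usepackage[left=2cm,right=2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title{Spectral rigidity of the dimer model on surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a torus, the dimer partition functions of a minimal bipartite graph are the Hamiltonians of the Goncharov-Kenyon integrable system, and their level sets are Liouville tori. We prove that on a closed surface of genus at least two the level sets collapse to points. Namely, if a graph is minimal and each of its edges lies in a dimer cover, then positive edge weights are determined, up to gauge, by the Casimirs and the partition functions of finite coverings. The partition functions in turn determine the Casimirs, up to permuting homotopic zig-zag paths. In particular, the Casimirs and ratios of partition functions generate all rational functions on the phase space, and no analogue of the spectral divisor is needed. The proof combines boundary measurements of networks with hyperbolic geometry and total positivity.
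\end{abstract}

\section{Introduction}

\paragraph{Background.}
How much of a weighted bipartite graph on a surface can be recovered from its dimer partition functions? For a reduced graph in a disk, the partition functions with various boundary conditions determine the weights up to gauge. This is due to Postnikov \cite{Pos}, and an explicit inverse was found by Muller and Speyer \cite{MS}. On a torus the answer is different. There, the partition functions of the various homology classes are the coefficients of a spectral curve, and Kenyon and Okounkov \cite{KO} showed that to recover the weights one also needs a divisor on that curve; see \cite{Fock, GGK} for inverse formulas. This loss of information is what makes the model integrable. By the theorem of Goncharov and Kenyon \cite{GK}, the partition functions are commuting Hamiltonians, whose flows move the divisor. Izosimov \cite{Iz} identified these Hamiltonians with those of Gekhtman, Shapiro, Tabachnikov, and Vainshtein \cite{GSTV}, that is, with spectral invariants of the boundary measurement matrix of a network cut open along a closed curve called a rim.

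The phase space, its Poisson bracket, and its cluster transformations are defined in \cite{GK} for a surface of any genus, and so are the partition functions. To our knowledge, it has not been determined what these functions remember in genus at least two. Questions of this type were raised by Lam and Pylyavskyy \cite{LP} for cycle measurements of networks on surfaces, and by Kenyon \cite{Ken} for resistor networks. In the present paper we answer the question for the dimer model. It turns out that in higher genus integrability is replaced by rigidity.

\paragraph{The dimer model on a surface.}
Throughout, $S$ is a closed connected oriented surface of genus at least two, endowed with a hyperbolic metric, and $\Gamma \subset S$ is a bipartite graph without univalent vertices whose faces are disks. Its lift to the universal covering is denoted by $\tilde\Gamma$. Non-zero complex edge weights modulo gauge transformations form the \textit{phase space} $\X = H^1(\Gamma, \C^*)$. A point of $\X$ is \textit{positive} if it can be represented by positive weights.

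A \textit{zig-zag path} turns maximally right at black vertices and maximally left at white ones. The alternating product of weights along a closed zig-zag path of $\Gamma$ is called its \textit{Casimir}. These functions generate the center of the Poisson bracket on $\X$ \cite{GK}. The graph $\Gamma$ is \textit{minimal} if no zig-zag path of $\tilde \Gamma$ is closed or uses an edge twice, and no two zig-zag paths of $\tilde\Gamma$ form a \textit{parallel bigon}, i.e. pass through two common edges in the same order. It is \textit{nondegenerate} if each edge belongs to a dimer cover.

\begin{example}
Take a square or hexagonal grid on a torus, and pull it back to a covering $S \to T^2$ branched at centers of faces. The result is nondegenerate, because dimer covers lift. It is minimal, because a forbidden configuration of zig-zag paths would project to a forbidden configuration in the planar grid. This gives arbitrarily large minimal nondegenerate graphs in every genus.
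\end{example}

Let $\Sigma \to S$ be a finite connected unbranched covering, and let $\Gamma_\Sigma$ be the lift of $\Gamma$, with the lifted weights. Once a reference dimer cover is chosen, every dimer cover of $\Gamma_\Sigma$ has a class $\xi \in H_1(\Sigma, \Z)$. The \textit{Hamiltonian} $Z_\xi$ is the total weight of dimer covers of class $\xi$. For each $\Sigma$, these are functions on $\X$ defined up to a common factor.

\begin{definition}
Points $x, x' \in \X$ are \textit{isospectral} if for every $\Sigma$ the collections $(Z_\xi(x))$ and $(Z_\xi(x'))$ differ by a non-zero factor.
\end{definition}

For positive points this means that on every finite covering the homology class of a random dimer cover has the same law for $x$ and $x'$. On a torus, coverings give nothing new, since their characteristic polynomials are computed from the initial one \cite{KOS}. So in genus one this definition gives the level sets of the Goncharov-Kenyon system.

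\paragraph{The main result.}
\begin{theorem}\label{thm1}
Let $\Gamma$ be a minimal nondegenerate bipartite graph on a closed oriented surface of genus at least two. Let $x \in \X$ be positive, and let $x' \in \X$ be isospectral to $x$.
\begin{enumerate}
\item[(a)] If $x'$ has the same Casimirs as $x$, then $x' = x$.
\item[(b)] If $x'$ is positive, then its Casimirs are obtained from those of $x$ by permuting freely homotopic zig-zag paths.
\end{enumerate}
\end{theorem}

Thus, if the oriented zig-zag paths fall into homotopy classes of sizes $k_1, \dots, k_s$, then a set of mutually isospectral positive points has at most $k_1! \cdots k_s!$ elements. If no two zig-zag paths are homotopic, the Hamiltonians alone determine positive weights.

\begin{corollary}\label{cor1}
Let $\Gamma$ be as in Theorem \ref{thm1}.
\begin{enumerate}
\item[(a)] The field of rational functions on $\X$ is generated by the Casimirs and the ratios $Z_\xi / Z_{\xi'}$ coming from finitely many coverings. In particular, these ratios do not all Poisson-commute, unless the bracket is identically zero.
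\item[(b)] Any sequence of spider moves and $2$-valent vertex moves which takes $\Gamma$ to itself, up to isotopy, defines a transformation of $\X$ of finite order.
\end{enumerate}
\end{corollary}

Part (a) is the higher genus counterpart of the birationality of the spectral transform. Part (b) shows that there is no counterpart of the discrete dynamics, such as the pentagram map, which these moves generate on a torus.

Some assumptions on $\Gamma$ are needed. The Hamiltonians do not involve the weight of an edge that lies in no dimer cover, and they only involve the sum of the weights of two edges bounding a face. We also note that we only compare weights on the same graph, and that we give no explicit bound on the degrees of the coverings.

Half of the proof does not use minimality. Fix a \textit{Kasteleyn marking} of $\Gamma$, i.e. signs $k(e)$ whose product over each $2l$-gonal face is $(-1)^{l+1}$, and put $K(e) := k(e)\wt(e)$. The \textit{Kasteleyn module} $M(x)$ is the complex vector space spanned by the white vertices of $\tilde\Gamma$, subject to one relation
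\begin{equation}\label{rel}
\sum\nolimits_{e = bw} K(e)\, w = 0
\end{equation}
for each black vertex $b$. The group $\pi_1(S)$ acts on it by deck transformations. On a torus, this module encodes the affine spectral curve \textit{together with} a line bundle on it. The next theorem says that in higher genus the analogue of the curve determines the analogue of the bundle.

\begin{theorem}\label{thm2}
Let $\Gamma \subset S$ be nondegenerate, but not necessarily minimal. If $x$ is positive and $x'$ is isospectral to $x$, then $M(x)$ and $M(x')$ are isomorphic as modules over a finite index subgroup of $\pi_1(S)$.
\end{theorem}

\paragraph{Outline of the proof.}
In Section \ref{sec:rims} we find a finite covering on which $\Gamma$ becomes a network crossing a system of rims in one direction. The covering comes from a tower of the kind used by Agol \cite{Agol} and Kielak \cite{Kie} for virtual fibering. As in \cite{Iz}, the Hamiltonians then become spectral invariants of boundary measurements. The new feature is that in the hyperbolic plane the lifts of the rims diverge and branch. So instead of a single matrix we get a non-commutative algebra of finite rank operators, and the Hamiltonians give the trace of each of its elements. In Section \ref{sec:tp} we use total positivity to show that this algebra acts irreducibly, up to nilpotent parts. An irreducible representation is determined by its character, which gives Theorem \ref{thm2} (Section \ref{sec:mod}). Klep and Vol\v{c}i\v{c} \cite{KV} used traces in a similar way for pencils over free algebras.

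It remains to find the white vertices inside $M(x)$. Following \cite{Fock, AGPR}, we describe them as intersections of subspaces attached to zig-zag paths. In Section \ref{sec:zz} we use negative curvature once more to describe those subspaces in terms of the module. The proof is completed in Section \ref{sec:pmr}.

\section{Boundary measurements on a finite covering}\label{sec:rims}
In Sections \ref{sec:rims}--\ref{sec:mod} the graph $\Gamma$ is only assumed to be nondegenerate. The graphs $\Gamma_\Sigma$ are then nondegenerate too.

\paragraph{Choice of the covering.}
Given a dimer cover $m$ of $\Gamma_\Sigma$, direct the edges of $m$ from white to black and all other edges from black to white. (This is opposite to the convention of \cite{Iz}.)

\begin{lemma}\label{lem:sc}
The resulting directed graph is strongly connected. Closed directed paths through any given vertex generate $\pi_1(\Sigma)$, and differences of dimer covers generate $H_1(\Sigma, \Z)$.
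\end{lemma}
\begin{proof}
An edge $e \notin m$ lies in a dimer cover $m'$, hence on a directed cycle of $m \cup m'$. Such a cycle also contains the edges of $m$ adjacent to $e$. So every edge lies on a directed cycle, and the graph, being connected, is strongly connected. Choose directed paths $P_v$ from the base point to each vertex $v$, and $Q_v$ back. The fundamental group is generated by the loops $P_u e P_v^{-1} = (P_u e Q_v)(P_vQ_v)^{-1}$, where $e$ is an edge from $u$ to $v$. Finally, a closed directed path is a sum of simple directed cycles, and each of those is the difference between a dimer cover and $m$.
\end{proof}

We view $1$-cocycles on $\Sigma$ as functions on the edges of $\Gamma_\Sigma$, oriented from black to white.

\begin{proposition}\label{prop:tower}
There exist a finite covering $\Sigma$ and an integer cocycle $\phi \geq 0$ on $\Sigma$ such that the subgraph $E = \{e \mid \phi(e) = 0\}$ contains a dimer cover $m$ of $\Gamma_\Sigma$, and all cycles in $E$ are contractible.
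\end{proposition}
\begin{proof}
Let $\Sigma_0 = S$, and let $\Sigma_{j+1} \to \Sigma_j$ correspond to the kernel of $\pi_1(\Sigma_j) \to H_1(\Sigma_j, \Z_2)$. The subgroups $\pi_1(\Sigma_j)$ are normal in $\pi_1(S)$. Their intersection is trivial, since $\pi_1(S)$ is residually free \cite{Bau} and hence residually a finite $2$-group.

Call a real cocycle \textit{generic} if it is non-zero on every non-zero integral homology class. We construct generic cocycles $\phi_j \geq 0$ on $\Sigma_j$ whose zero sets $E_j$ contain dimer covers. We use Egerv\'ary's theorem \cite[Chapter 17]{Sch}: on a bipartite graph having a dimer cover, any real function on edges can be changed by a coboundary so as to be non-negative and vanish on some dimer cover. Applied to a generic cocycle on $S$, it gives $\phi_0$. Given $\phi_j$, take a generic cocycle $\eta$ on $\Sigma_{j+1}$ and adjust it by applying the theorem to the preimage of $E_j$. Let $\phi_{j+1}$ be the pull-back of $\phi_j$ plus $\varepsilon\eta$. For all but countably many small $\varepsilon > 0$ it has the required properties, and $E_{j+1}$ lies in the preimage of $E_j$.

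By genericity, all cycles of $E_j$ are null-homologous, so each component of $E_j$ lifts homeomorphically to $\Sigma_{j+1}$. Therefore, a simple cycle in $E_j$ projects homeomorphically onto a simple cycle in $\Gamma$ whose class lies in $\pi_1(\Sigma_j)$. Since $\Gamma$ has finitely many simple cycles, for large $j$ all cycles in $E_j$ are contractible. The conditions of being a cocycle, zero on $E_j$ and positive elsewhere, are rational, so they have an integer solution $\phi$.
\end{proof}

From now on we fix $\Sigma$, $\phi$, and $m$, and put $G := \pi_1(\Sigma)$. The graphs $\Gamma_\Sigma$ and $\tilde\Gamma$ are directed using $m$.

\paragraph{Rims and ports.}
Mark $\phi(e)$ points on each edge $e$. Since $\phi$ is a cocycle, these points can be joined inside the faces to form disjoint co-oriented simple closed curves, crossed by the directed edges only in the positive direction. We call these curves, as well as their lifts to the universal covering, \textit{rims}. Let $N$ be the number of rims on $\Sigma$. Each of them has positive intersection with some directed cycle and so is not contractible. Thus, a lifted rim is a line at bounded distance from a geodesic, its \textit{axis}. Its stabilizer in $G$ is infinite cyclic and lies in the kernel of $\phi$. We will repeatedly use the fact that two axes of elements of $\pi_1(S)$ either coincide or have no common endpoint at infinity.

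At each marked point, insert a $2$-valent white vertex, called a \textit{port}, followed by a $2$-valent black vertex, and add the edge between them to $m$. Give the two edges at the new black vertex weight $1$ and opposite markings. This changes neither the Hamiltonians nor the Kasteleyn module. We use the subdivided graph until the end of Section \ref{sec:mod}. By Proposition \ref{prop:tower}, the ports cut $\tilde\Gamma$ into finite pieces, each a homeomorphic lift of a piece of $\Gamma_\Sigma$.

For rims $a \neq b$ in the universal covering, write $a < b$ if $a$, $b$, and all rims separating them are co-oriented in the direction from $a$ to $b$. In that case let $n(a,b)$ be one plus the number of separating rims. A directed path from $a$ to $b$ can only exist if $a < b$, and then it visits exactly $n(a,b)$ ports after the initial one. If $g \in G$ and $a < ga$, then $n(a, ga) = \phi(g)$.

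\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(a)] If $n(a,b) \geq N$, then only finitely many pairs of ports $p \in a$, $q \in b$ are joined by directed paths.
\item[(b)] For any port $p \in a$, there are directed paths from $p$ to two distinct rims $b, b'$ with $n(a,b) = n(a,b')$. The same holds for paths ending at $p$.
\item[(c)] For any ports $p, q$, there are directed paths from $p$ to the orbit $Gq$ which visit arbitrarily many ports.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Rims with the same axis are lifts of distinct rims of $\Sigma$, and any rim separating two of them has that axis too. So $a$ and $b$ have different axes and diverge at infinity. On the other hand, directed paths from $a$ to $b$ have bounded diameter.

(b) By Lemma \ref{lem:sc}, there are directed paths from $p$ to $g_1p$ and $g_2p$ for some non-commuting $g_1, g_2 \in G$. Passing to powers, assume that $\phi(g_1) = \phi(g_2) > 0$. No power of $g_i$ preserves $a$, so the rims $g_i^n a$ converge to the attracting fixed point of $g_i$. These two points are distinct, so $g_1^na \neq g_2^na$ for large $n$. For paths ending at $p$, use negative powers.

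(c) This follows from strong connectivity.
\end{proof}

\paragraph{Boundary measurements.}
A directed path $u \to b \to v$ between white vertices consists of edges $e_0 \in m$ and $e \notin m$. Call it a \textit{step}, and give it weight $-K(e)/K(e_0)$. The weight of a longer directed path is the product of the weights of its steps. Let $A$ be the weighted adjacency matrix of steps in $\tilde\Gamma$. The relations \eqref{rel} are then the rows of $I - A$. Write $A = A_0 + A_1$, where $A_1$ accounts for the steps that end at ports.

Let $\Sigma' \to \Sigma$ be a finite covering, and let $\chi \colon \pi_1(\Sigma') \to \C^*$ be a character. Denote by $A_i(\chi)$ the restriction of $A_i$ to quasi-periodic functions with monodromy $\chi$. Take the lift of $m$ as the reference dimer cover. Kasteleyn's theorem for surfaces \cite{CR} says that the sign of a dimer cover in the determinant of the Kasteleyn matrix only depends on its homology class. So
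\begin{equation}\label{kast}
\wt(m)\det\big(I - A_0(\chi) - tA_1(\chi)\big) = \sum\nolimits_{\xi \in H_1(\Sigma', \Z)} \pm Z_\xi\, \chi(\xi)\, t^{\phi(\xi)},
\end{equation}
with signs independent of the weights. Dimer covers with $\phi(\xi) = 0$ lie in the lift of $E$ and thus have $\xi = 0$. So at $t=0$ the right-hand side is $Z_0$.

Assume that $Z_0 \neq 0$ on $\Sigma$. This holds for positive points and for points isospectral to them. The matrix $I - A_0$ splits into finite blocks according to the pieces of $\tilde\Gamma$, and by \eqref{kast} these blocks are invertible. Define the \textit{boundary measurement matrix} $F$ as the submatrix of $(I - A_0)^{-1}A_1$ with rows and columns indexed by ports. It has finitely many non-zero entries in each row and column.

Let $U_a$ be the vector space whose basis is the set of ports of the rim $a$, and let $U := \bigoplus_a U_a$. Matrices act on $U$ from the right. Multiplying the relations by $(I - A_0)^{-1}$ and eliminating the vertices other than ports, we get an isomorphism of $G$-modules
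\begin{equation}\label{coker}
M(x) \simeq U / U(I - F).
\end{equation}
The same manipulation turns \eqref{kast} into the following version of the main formula of \cite{Iz}:
\begin{equation}\label{detF}
\det\big(I - tF(\chi)\big) = Z_0^{-1}\sum\nolimits_{\xi} \pm Z_\xi\, \chi(\xi)\, t^{\phi(\xi)}.
\end{equation}
For $a < b$, let $T_{ab} \colon U_a \to U_b$ be the corresponding block of $F^{n(a,b)}$, and put $T_{aa} := I$. Then $T_{ab}T_{bc} = T_{ac}$. By Lemma \ref{lem:geom}(a), the matrix $T_{ab}$ has finitely many non-zero entries when $n(a,b) \geq N$.

\begin{proposition}\label{prop:trace}
Let $x$ be positive, and let $x'$ be isospectral to $x$. If $a < ga$ and $\phi(g) \geq N$, then the trace
$$
\tau(a,g) := \sum\nolimits_{p \in a} T_{a, ga}(p, gp)
$$
takes the same value at $x$ and $x'$.
\end{proposition}
\begin{proof}
Let $n = \phi(g)$. For $h \in G$ put $c(h) := \sum_p F^n(p, hp)$, where $p$ runs over representatives of $G$-orbits of ports. This function has finite support. If $\chi$ is a character of a finite index subgroup of $G$, and $\mathrm{Ind}\,\chi$ is the induced character, then
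$$
\tr F(\chi)^n = \sum\nolimits_{h \in G} c(h)\, (\mathrm{Ind}\,\chi)(h).
$$
By \eqref{detF}, this number is the same for $x$ and $x'$. By Artin's induction theorem, the characters $\mathrm{Ind}\,\chi$ span the class functions on every finite quotient of $G$. Moreover, distinct conjugacy classes of a surface group remain distinct in a suitable finite quotient \cite{Ste}. So the sum of $c$ over the conjugacy class of $g$ is the same for $x$ and $x'$.

That sum equals $\sum_p F^n(p, gp)$, where $p$ now runs over ports modulo the centralizer of $g$. The centralizer is cyclic and $\phi$ is injective on it, so it acts freely on rims. Hence we get the sum of $\tau(a', g)$ over its orbits on the set of rims $a'$ with $a' < ga'$. These rims form the axis of $g$ in the tree dual to the rims, so each of them has a $g$-translate $a'$ with $a \leq a' < ga$. For such $a'$, both $\tau(a,g)$ and $\tau(a',g)$ are equal to the finite sum $\sum_{p \in a,\, q \in a'} T_{aa'}(p,q)\,T_{a',ga}(q,gp)$. Thus, our sum is $\tau(a,g)$ times a positive integer independent of the weights.
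\end{proof}

\section{Total positivity and irreducibility of boundary measurements}\label{sec:tp}
In this section the weights are positive and all vector spaces are real.

\paragraph{Signs from turning numbers.}
We compute the signs of paths using a smooth version of the turning number construction of \cite[Section 3]{Iz}. Every vertex has either a single incoming or a single outgoing edge. So $\Gamma_\Sigma$ can be drawn in such a way that all directed paths are smooth and orthogonal to the rims. Identify the universal covering with the unit disk, with $G$ acting by M\"obius maps. At each vertex $v$ choose an argument $\vartheta(v)$ of the common tangent vector. For the ports of a rim, use a continuous branch of the argument of its positive normal. Along a directed path $P$ from $u$ to $v$, the tangent vector rotates by $\vartheta(v) - \vartheta(u) + 2\pi\omega(P)$, where $\omega(P)$ is an integer additive in $P$.

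\begin{lemma}\label{lem:sign}
There are signs $\eta(v)$ such that the weight of any directed path $P$ between white vertices $u$ and $v$ has sign $\eta(u)\eta(v)(-1)^{\omega(P)}$. For every $g \in G$, the ratio $\eta(gp)/\eta(p)$ is constant along each rim.
\end{lemma}
\begin{proof}
Put $k'(e) := (-1)^{\omega(e)}$ for $e \notin m$, and $k'(e) := -(-1)^{\omega(e)}$ for $e \in m$. Consider a face with $2l$ sides, $j$ of which are in $m$. Its boundary is smooth at the $2j$ corners adjacent to those sides and has interior angle zero at the other $2l - 2j$ corners. So the rotations along its sides, traversed counter-clockwise, add up to $2\pi(1 - l + j)$. Hence the product of $k'$ over the face is $(-1)^{l+1}$, and $k'$ is a Kasteleyn marking of $\tilde\Gamma$. As the disk is simply connected, there are signs $\eta$ such that $k(e) = \eta(u)\eta(v)k'(e)$ for every edge $e = uv$. This gives the first statement.

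The function $\vartheta(gv) - \arg g'(v)$ is another admissible choice of $\vartheta(v)$. So it equals $\vartheta(v) + 2\pi s(v)$, where $s$ is integer-valued and constant along each rim. Then $k'(ge) = (-1)^{s(u) + s(v)}k'(e)$. Since $k$ is $G$-invariant, $(-1)^{s(v)}\eta(gv)/\eta(v)$ does not depend on $v$.
\end{proof}

From now on we use the basis $\eta(p)p$ of $U$. An element of $G$ permutes this basis up to one sign per rim.

\begin{proposition}\label{prop:tn}
Fix a rim $a$ and $n \geq 1$. The matrices $T_{ab}$ with $n(a,b) = n$, multiplied by suitable signs and placed side by side in a suitable order, form a totally non-negative matrix. Here the ports of each rim are ordered along that rim. An entry is positive if and only if the two ports are joined by a directed path. The same holds for the matrices $T_{ba}$ with $n(b,a) = n$, placed one above another.
\end{proposition}
\begin{proof}
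A simple directed path from $a$ to $b$ is an arc crossing the strip between $a$ and $b$. All such arcs are isotopic, so they have the same $\omega$. Hence, after multiplying the basis of each $U_b$ by a sign, all these paths have positive weights. A simple directed cycle $C$ has $\omega(C) = \pm 1$, so its weight is negative.

Any given minor involves a finite part of the network. By \cite{Tal}, it equals
$$
\frac{\sum_{\mathbf P, \mathbf C} \mathrm{sgn}(\mathbf P)\, \wt(\mathbf P) \prod_{C \in \mathbf C}(-\wt(C))}{\sum_{\mathbf C}\prod_{C \in \mathbf C}(-\wt(C))}.
$$
Here $\mathbf C$ is a collection of disjoint simple directed cycles, $\mathbf P$ is a collection of simple directed paths from the rows to the columns, disjoint from each other and from $\mathbf C$, and $\mathrm{sgn}(\mathbf P)$ is the sign of the corresponding permutation. The paths lie in the simply connected region bounded by $a$ and the rims $b$. If we order the ports along the boundary of that region, the permutation is always the identity, so all terms are positive. The argument for $T_{ba}$ is the same.
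\end{proof}

\paragraph{Irreducibility.}
A \textit{submodule} of $U$ is a $G$-invariant subspace $V = \bigoplus_a V_a$, with $V_a \subset U_a$, such that $V_aT_{ab} \subset V_b$ whenever $a<b$.

\begin{proposition}\label{prop:irr}
For every submodule $V \subset U$, the operator $F$ is nilpotent on $V$ or on $U/V$.
\end{proposition}
\begin{proof}
Call $u \in U_a$ \textit{null} if $uF^n = 0$ for some $n$. The space $U_a$ is a finitely generated module over the group ring of the cyclic stabilizer of $a$, so the kernels of $F^n$ on $U_a$ stabilize. Since there are finitely many orbits of rims, a single exponent $n_0$ works for all null vectors. The same applies to finitely supported covectors on the spaces $U_a$, which are transported backwards.

Assume that $F$ is not nilpotent on $V$, so that some $V_a$ contains a non-null vector. We claim that some $V_b$ contains a non-zero vector with non-negative entries. Among all non-null vectors in all the spaces $V_a$, choose $u \in V_a$ with the smallest number $v$ of sign changes along the rim, zeros being ignored. Let $p$ be a port in the support of $u$. By Lemma \ref{lem:geom}(b), for some $n$ at least two rims $b$ with $n(a,b) = n$ can be reached from $p$. Write $uF^n$ as a finite sum of vectors $u_b \in V_b$. One of the $u_b$ is non-null and so has at least $v$ sign changes. Choose a port $q$ reachable from $p$ on another rim $b' \neq b$ with $n(a,b') = n$.

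A totally non-negative matrix does not increase the number of sign changes \cite[Chapter 3]{Pin}. We apply this to the matrix of Proposition \ref{prop:tn}. Suppose that the $q$-entry of $u_{b'}$ vanishes. A small change of the $p$-entry of $u$ then gives that entry either sign we like, without changing the signs of the non-zero entries of $u$ or $u_b$. Since $q$ lies outside the block of $b$, one of the two choices produces $v+1$ sign changes, which is impossible. So $u_{b'} \neq 0$. Furthermore, $u_{b'}$ has no sign changes, since $u_b$ already accounts for $v$ of them. This proves the claim.

In the same way, if $V$ is annihilated by a non-null finitely supported covector on some $U_c$, then it is annihilated by a non-zero non-negative one. But by Lemma \ref{lem:geom}(c), we can translate this covector so that a directed path leads to its support from the support of our non-negative vector. By Proposition \ref{prop:tn}, the covector is then non-zero on the image of that vector, a contradiction.

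So all finitely supported covectors annihilating $V$ are null. Now take any linear functional on $U_c$ that vanishes on $V_c$. Its pull-back by $T_{bc}$, where $n(b,c) = N$, is finitely supported and vanishes on $V_b$, so it is null. Therefore, $UF^{N + n_0} \subset V$.
\end{proof}

\section{The Hamiltonians determine the Kasteleyn module}\label{sec:mod}
In this section we prove Theorem \ref{thm2}. We return to complex vector spaces, and mark the objects associated with $x'$ by primes. For $a \leq b$ and $g \in G$, let $[a,b,g]$ be the operator on $U \oplus U'$ that projects to $U_a \oplus U'_a$, applies $T_{ab} \oplus T'_{ab}$, and then applies $g$. These operators and the identity span an algebra $\mathcal B$, whose invariant subspaces in $U$ are exactly the submodules. The operators with $n(a,b) \geq N$ span an ideal $\mathcal J \subset \mathcal B$ consisting of operators of finite rank. The trace of such an operator $[a,b,g]$ on $U$ is $\tau(a, g^{-1})$ if $gb = a$, and zero otherwise. So by Proposition \ref{prop:trace},
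\begin{equation}\label{traces}
\tr_U j = \tr_{U'} j \quad \mbox{for all } j \in \mathcal J.
\end{equation}

\paragraph{A projector of rank one.}
Fix a rim $a$. The operators $[a, ga, g^{-1}] \in \mathcal J$, taken with suitable signs, act on $U_a$ by non-negative matrices with finitely many non-zero entries. By Lemma \ref{lem:geom}(c), any prescribed entry is positive for one of them. Let $j_0$ be one with a positive diagonal entry $\delta$, and let $P$ be the finite set of indices of its non-zero rows and columns. Let $j_1$ be a sum of such operators which is positive on $P \times P$, and put $j := j_0 + \varepsilon j_1$. The irreducible diagonal block of $j$ containing $P$ has spectral radius at least $\delta$, while the other blocks have spectral radius $O(\varepsilon)$. So, by the Perron-Frobenius theorem, for small $\varepsilon > 0$ the operator $j$ has a simple positive eigenvalue on $U$.

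By \eqref{traces}, applied to the powers of $j$, it is also a simple eigenvalue on $U'$. The corresponding spectral projector $e$ is a polynomial in $j$ without constant term. Thus, $e \in \mathcal J$ has rank one on both $U$ and $U'$, and it is real on $U$.

\paragraph{A common subquotient.}
Let $u$ and $u'$ span $Ue$ and $U'e$. Put $L := u\mathcal B$ and $R := \{v \in L \mid v\mathcal Be = 0\}$, and define $L'$, $R'$ likewise. For $\beta \in \mathcal B$ we have $u\beta e = \tr_U(e\beta)\,u$. So $u\beta \in R$ if and only if $\tr_U(e\beta\beta') = 0$ for all $\beta' \in \mathcal B$. By \eqref{traces}, this is equivalent to $u'\beta \in R'$. Hence $u\beta \mapsto u'\beta$ defines an isomorphism of $\mathcal B$-modules
\begin{equation}\label{core}
L/R \simeq L'/R'.
\end{equation}
It commutes with $G$, and also with $F$, which is a locally finite sum of operators $[a,b,1]$.

\begin{lemma}\label{lem:nil}
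The operator $F$ is nilpotent on $U/L$ and $R$. The operator $F'$ is nilpotent on $U'/L'$ and $R'$.
\end{lemma}
\begin{proof}
If $F$ is nilpotent on a subquotient of $U$, then so is every element of $\mathcal J$. The projector $e$ is non-zero on $L$ and on $U/R$, so $F$ is not nilpotent on these spaces. Since $L$ and $R$ are defined over the reals, the first statement follows from Proposition \ref{prop:irr}.

Together with \eqref{traces} and \eqref{core}, this shows that all elements of $\mathcal J$ have zero trace on $W := U'/L' \oplus R'$. Applying this to powers, we see that they are nilpotent on $W$. Up to the action of $G$, there are finitely many pairs $a < b$ with $n(a,b) = N$ and $T'_{ab} \neq 0$. Let $t_1, \dots, t_r$ be the operators $[a,b,1]$ for representatives of these pairs. The space $W_0 := \sum_i Wt_i$ is finite-dimensional. The operators $gt_i$, $g \in G$, belong to $\mathcal J$ and map $W$ to $W_0$, so they generate a semigroup of nilpotent operators on $W_0$. By Levitzki's theorem \cite[Chapter 2]{RR}, such a semigroup is triangularizable. Hence any product of $\dim W_0 + 1$ of these operators vanishes on $W$. Every non-zero $T'_{ab}$ with $n(a,b) = N(\dim W_0 + 1)$ is such a product followed by an element of $G$. So $F'$ is nilpotent on $W$.
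\end{proof}

\paragraph{Proof of Theorem \ref{thm2}.}
By Lemma \ref{lem:nil}, the operator $I - F$ is invertible on $U/L$ and on $R$. So its cokernel on $U$ is the same as its cokernel on $L/R$. The same is true for $I - F'$. By \eqref{coker} and \eqref{core}, the $G$-modules $M(x)$ and $M(x')$ are isomorphic. \qed

\section{Zig-zag paths and subspaces of the Kasteleyn module}\label{sec:zz}
We now return to the graph without ports and assume that it is minimal. The weights are arbitrary non-zero complex numbers unless stated otherwise, and $M = M(x)$.

\paragraph{Strands.}
We draw a zig-zag path $z$ of $\tilde\Gamma$ as a \textit{strand}, a curve that crosses the edges of $z$ at their midpoints and cuts the corners between them. By minimality, a strand is a properly embedded line. Being periodic, it has an oriented axis. Its left side contains the black vertices of $z$. We call it the \textit{black side} and denote it by $z^\bullet$. The other side $z^\circ$ contains the white vertices of $z$. All neighbors of a black vertex in $z^\circ$ lie in $z^\circ$.

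\begin{lemma}\label{lem:simple}
A zig-zag path of $\tilde\Gamma$ visits each vertex at most once.
\end{lemma}
\begin{proof}
Suppose that $z$ leaves a vertex $v$ by an edge $e$ and first returns by an edge $e'$. The part of the strand between $e$ and $e'$, together with the halves of $e$ and $e'$ at $v$, bounds a disk. This disk contains one of the two corners at $v$ adjacent to $e$. If it is the corner by which $z$ arrived at $e$, then the past of $z$ is trapped in the disk, which is impossible. Otherwise, the second strand through $e$ enters the disk. It has to leave by crossing $z$ at a later edge, which gives a parallel bigon.
\end{proof}

Call two white vertices \textit{linked} if they are the ends of consecutive edges at a black vertex. A non-empty set of white vertices is \textit{connected} if it is connected with respect to this relation. If $w$ and $w'$ are linked, then at most one strand has $w$ on its black side and $w'$ on its white side, and that strand passes through $w'$. Indeed, such a strand uses the edge from the common black vertex to $w'$, and one of the two strands using that edge also passes through $w$.

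\paragraph{Graphs in a disk.}
Consider a connected bipartite graph in a disk, with white univalent boundary vertices, which is reduced, i.e. whose strands satisfy the conditions in the definition of minimality. Let $V$ be the span of its white vertices modulo the relations \eqref{rel}, with any non-zero coefficients. We use the following facts, proved in \cite{AGPR} on the basis of \cite{Pos, MS}. Let $r$ be the number of white vertices minus the number of black ones.
\begin{enumerate}
\item The dimension of $V$ is $r$, and each white vertex is on the black side of exactly $r-1$ strands.
\item For each strand $\sigma$ there is a functional $\psi_\sigma \in V^*$ which vanishes at all white vertices in $\sigma^\bullet$ and is non-zero at all white vertices of $\sigma$.
\end{enumerate}
In the notation of \cite{AGPR}, the kernels of the functionals $\psi_\sigma$ are the hyperplanes $H_j$ used in the reconstruction map.

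\begin{lemma}\label{lem:disk}
Let $X$ be a connected set of white vertices. If $y \in V$ is annihilated by all $\psi_\sigma$ with $X \subset \sigma^\bullet$, then $y \in \Span X$.
\end{lemma}
\begin{proof}
List all white vertices, starting with those of $X$, so that each one except for the first vertex $w_0$ is linked to an earlier one. For each of the $r-1$ strands $\sigma$ with $w_0 \in \sigma^\bullet$, let $w_\sigma$ be the first vertex in $\sigma^\circ$. By the remark on linked vertices, the $w_\sigma$ are distinct, and $w_\sigma$ lies on $\sigma$. So $\psi_\sigma$ is non-zero at $w_\sigma$ and vanishes at all earlier vertices. Also, $w_0 \neq 0$ in $V$, since $w_0$ lies on some strand. Hence $w_0$ and the $w_\sigma$ form a basis of $V$. Expand $y$ in this basis. If $w_\sigma$ is the last vertex that appears, then $\psi_\sigma(y) \neq 0$, so $X \not\subset \sigma^\bullet$. Thus $w_\sigma$ and all earlier vertices belong to $X$.
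\end{proof}

\paragraph{The plane and half-planes.}
For a strand $z$, let $\Gamma_z \subset \tilde\Gamma$ consist of all edges whose black end is in $z^\bullet$. This is the part of $\tilde\Gamma$ in a closed half-plane bounded by the zig-zag path. Let $\Delta$ be either $\tilde\Gamma$ or $\Gamma_z$, and let $M(\Delta)$ be the span of its white vertices modulo the relations at its black vertices. An \textit{arc} of $\Delta$ is a maximal subpath of a zig-zag path contained in $\Delta$. An arc $\alpha$ splits the vertices of $\Delta$ into a black side $\alpha^\bullet$ and a white side $\alpha^\circ$. Let $M_\alpha(\Delta) \subset M(\Delta)$ be the span of the white vertices in $\alpha^\bullet$. For $\Delta = \tilde\Gamma$ the arcs are the strands, and we simply write $M_\alpha$.

\begin{proposition}\label{prop:flat}
\begin{enumerate}
\item[(a)] The span of a connected set $X$ of white vertices of $\Delta$ is the intersection of the spaces $M_\alpha(\Delta)$ over all arcs with $X \subset \alpha^\bullet$.
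\item[(b)] No white vertex of an arc $\alpha$ belongs to $M_\alpha(\Delta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
A finite connected subgraph of $\Delta$ gives rise to a graph in a disk, as follows. Thicken the subgraph and fill in the holes. Put a white boundary vertex wherever an edge of $\tilde\Gamma$ leaves the resulting disk, inserting a $2$-valent black vertex if needed. This graph is reduced, and its space $V$ maps naturally to $M(\Delta)$.

(a) Let $y$ be a formal combination of white vertices representing an element of the intersection. Choose a finite connected subgraph $\Omega$ containing the support of $y$ and a vertex $w_0 \in X$. Finitely many arcs $\alpha$ use an edge of $\Omega$. For those with $X \subset \alpha^\bullet$, write $y$ as a combination of vertices in $\alpha^\bullet$ and finitely many relations. For each of the others choose a vertex of $X \cap \alpha^\circ$, and let $X_0 \subset X$ be a finite connected set containing $w_0$ and these vertices.

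Take a finite connected subgraph $\Omega_1$ containing $\Omega$, the set $X_0$ with its links, and all vertices and relations just used. Then take a disk as above, containing $\Omega_1$ and so large that for each of our arcs $\alpha$, all its edges in $\Omega_1$ lie on a single strand of the disk. That strand and $\alpha$ split $\Omega_1$ in the same way.

Now let $\sigma$ be a strand of the disk with $X_0 \subset \sigma^\bullet$. If it uses no edge of $\Omega$, then $y$ is supported in $\sigma^\bullet$. Otherwise, it comes from one of our arcs $\alpha$, and $X \subset \alpha^\bullet$ by the choice of $X_0$. In both cases $\psi_\sigma(y) = 0$. By Lemma~\ref{lem:disk}, $y \in \Span X_0$. The opposite inclusion is obvious.

(b) An expression of such a vertex in terms of $\alpha^\bullet$ would hold in a large disk, contradicting the existence of $\psi_\sigma$.
\end{proof}

\paragraph{Parallel strands.}
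Call two strands \textit{parallel} if they have the same oriented axis. Parallel strands are disjoint, since a common edge would repeat periodically and give a parallel bigon. Let $z_1, \dots, z_k$ be all strands with a given oriented axis, numbered so that $z_1^\bullet \subset \dots \subset z_k^\bullet$. The stabilizer of the axis in $\pi_1(S)$ preserves this order, so it preserves each $z_i$. It follows that the $z_i$ correspond bijectively to the zig-zag paths of $\Gamma$ in one free homotopy class. The paths $z_i$ have no common vertices, because a common vertex of two of them would force a common edge.

Let $\gamma$ generate the stabilizer of the axis in $G$. Put $M_i := M_{z_i}$, and let $M_{k+1}$ be spanned by $M_k$ and the white vertices of $z_k$. The next lemma shows, in particular, that $M_1$ only depends on an arbitrarily deep part of the half-plane $z_1^\bullet$. This has no analogue on a torus, where every strand has infinitely many parallels on both sides.

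\begin{lemma}\label{lem:span}
Let $w \in z_i^\bullet$ be a white vertex. The following holds in $M(\Gamma_{z_i})$, and hence in $M$.
\begin{enumerate}
\item[(a)] If $i = 1$, then for every $C$ the vertex $w$ is a combination of white vertices of $z_1^\bullet$ at distance more than $C$ from $z_1$.
\item[(b)] If $i > 1$ and $w \in z_{i-1}^\circ$, then $w$ is a combination of white vertices of the path $z_{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $z = z_i$. In case (a), let $\hat X$ be the union of the boundaries of the faces meeting a $\gamma$-invariant curve that runs in $z^\bullet$ sufficiently far from $z$. In case (b), let $\hat X$ be the path $z_{i-1}$. In both cases $\hat X \subset z^\bullet$ is a connected $\gamma$-invariant subgraph, and its white vertices form a connected set $X$. We may assume that $w \notin X$. Then $w$ lies in the region between $z$ and $\hat X$, and this region is within bounded distance of $z$.

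By Proposition \ref{prop:flat}, it suffices to rule out an arc $\alpha$ of $\Gamma_z$ with $X \subset \alpha^\bullet$ and $w \in \alpha^\circ$. For such an arc, all of $\hat X$ lies in $\alpha^\bullet$. Draw $\alpha$ as a curve. Some components of $\alpha \cap z^\bullet$ separate $w$ from $\hat X$ in $z^\bullet$. Let $\beta$ be the one closest to $\hat X$. It lies between $z$ and $\hat X$ and has $\hat X$ on its left.

If $\beta$ is bounded, it cuts off a disk from $z^\bullet$. Since $\hat X$ is unbounded, this disk is on the right of $\beta$. It is also on the left of $z$, so $\beta$ and $z$ form a parallel bigon.

If $\beta$ is unbounded, its strand has the same axis as $z$. That strand cannot cross $z$, since it would then do so periodically. So $\beta$ is a whole strand separating $z$ from $\hat X$, with $\hat X$ on its black side. Then $\beta = z_j$ for some $j < i$. In case (a) there is no such $j$, and in case (b) we have $X \subset z_j^\circ$. So we get a contradiction in either case.
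\end{proof}

By Lemma \ref{lem:span}(b), the space $M_{i+1}$ is spanned by $M_i$ and the white vertices of $z_i$. By Lemma \ref{lem:simple}, if a zig-zag path $z$ passes from $w$ to $w'$ by consecutive edges $e, e'$, then the relation at the black vertex between them reads
\begin{equation}\label{twoterm}
K(e)\,w + K(e')\,w' \equiv 0 \pmod{M_z}.
\end{equation}
Together with Proposition \ref{prop:flat}(b), this shows that $M_{i+1}/M_i$ is one-dimensional. The element $\gamma$ acts on it by the scalar
\begin{equation}\label{lambda}
\lambda_i = \pm C_i^{\,d},
\end{equation}
where $C_i$ is the Casimir of $z_i$. The sign and the integer $d \neq 0$ do not depend on the weights, and $d$ does not depend on $i$.

\begin{lemma}\label{lem:tors}
The space $Q := M_{k+1}/M_1$ consists of all elements of $M/M_1$ annihilated by a non-zero polynomial in $\gamma$.
\end{lemma}
\begin{proof}
One inclusion holds because $\dim Q = k$. Conversely, let a finite combination $y$ of white vertices represent such an element. Then, for every $n_0$, it is a combination of vectors $\gamma^ny$ with $n \geq n_0$, modulo $M_1$. The set $X$ of white vertices of $\Gamma_{z_k}$ is connected and spans $M_{k+1}$. By Proposition \ref{prop:flat}, it suffices to show that $y \in M_\sigma$ for every strand $\sigma$ with $X \subset \sigma^\bullet$.

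If $\sigma$ had the same axis as $z_k$, it would be one of the $z_i$, but the white vertices of $z_k$ lie in $z_i^\circ$. So the axes are different. Join the support of $y$ to $X$ by a finite connected subgraph. For large $n$, the translate of this subgraph by $\gamma^n$ meets $X$ and misses $\sigma$, so $\gamma^ny \in M_\sigma$. Since $M_1 \subset M_\sigma$, we get $y \in M_\sigma$.
\end{proof}

The last lemma is only needed when two parallel strands have the same eigenvalue $\lambda_i$.

\begin{lemma}\label{lem:cyc}
If $\Gamma$ is nondegenerate and the weights are positive, then all eigenspaces of $\gamma$ on $Q$ are one-dimensional.
\end{lemma}
\begin{proof}
We may assume that $k \geq 2$. Take the part of $\tilde\Gamma$ in the closed strip between the paths $z_1$ and $z_k$, and let $\Lambda$ be its quotient by $\gamma$. This is a finite graph on an annulus. Its Kasteleyn matrix $K_\Lambda(\lambda)$, where $\lambda$ stands for the action of $\gamma$, presents the quotient of $M(\Gamma_{z_k})$ by the white vertices in $z_1^\bullet$. By Lemma \ref{lem:span}(b) and \eqref{twoterm}, this quotient is finite-dimensional. So the rank of $K_\Lambda$ over $\C(\lambda)$ is the number of white vertices of $\Lambda$. Interchanging the colors, we see that it is also the number of black vertices. Thus $K_\Lambda$ is square, its determinant is non-zero, and $\Lambda$ has a dimer cover. Since $Q$ is a quotient of the module presented by $K_\Lambda$, we have $\det K_\Lambda(\lambda_i) = 0$, and it suffices to show that $K_\Lambda(\lambda_i)$ has corank one.

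Fix a dimer cover of $\Lambda$ and a white vertex $w$ of $z_k$, and consider alternating paths starting at $w$ with a dimer. We claim that one of them reaches a black vertex $b$ of $z_1$. Otherwise, the black vertices reached would form a finite set with equally many neighbors in $\tilde\Gamma/\gamma$. But the average of all dimer covers of $\Gamma$ lifts to a positive function on the edges of $\tilde\Gamma/\gamma$ with sum $1$ at each vertex. So such a set, together with its neighbors, would be a finite union of components of an infinite connected graph. This proves the claim. Shifting the dimers along the path, we get a dimer cover of $\Lambda \setminus \{b,w\}$.

Glue another annulus to $\Lambda$ to get a torus, and draw an edge from $w$ to $b$ across it. This creates one new face. It satisfies the Kasteleyn condition, because all other faces do and the number of vertices is even. Up to normalization, the characteristic polynomial of this toric graph is $\det K_\Lambda(\lambda) + \mu D(\lambda)$, where $D$ is the minor of $K_\Lambda$ obtained by deleting $b$ and $w$. On a torus, the sign of a dimer cover depends only on the parity of its homology class, and the product of the four signs is $-1$ \cite{KOS}. Hence $D \neq 0$, and there is $s = \pm 1$ such that each of the polynomials $\det K_\Lambda(s\lambda)$ and $D(-s\lambda)$ has coefficients of constant sign. Since $\lambda_i$ is a real root of $\det K_\Lambda$, we have $s\lambda_i < 0$. Therefore, $D(\lambda_i) \neq 0$.
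\end{proof}

\section{Proof of the main result}\label{sec:pmr}

\paragraph{Proof of Theorem \ref{thm1}.}
Write $M = M(x)$ and $M' = M(x')$. By Theorem \ref{thm2}, there is a $G$-equivariant isomorphism $f \colon M \to M'$. There are finitely many orbits of white vertices. So for some $C$, both $f$ and $f^{-1}$ take every white vertex to a combination of white vertices within distance $C$ of it.

Consider a complete family $z_1, \dots, z_k$ of parallel strands. By Lemma \ref{lem:span}(a), we have $f(M_1) \subset M_1'$ and $f^{-1}(M_1') \subset M_1$. By Lemma \ref{lem:tors}, the map $f$ then induces an isomorphism $Q \to Q'$ commuting with $\gamma$. So the numbers $\lambda_i$ and $\lambda_i'$ coincide up to a permutation. If $x'$ is positive, then taking absolute values in \eqref{lambda} proves~(b).

Now assume that $x$ and $x'$ have the same Casimirs, so that $\lambda_i = \lambda_i'$ for all $i$. By Lemma \ref{lem:cyc}, a $\gamma$-invariant subspace of $Q$ is determined by the characteristic polynomial of $\gamma$ on it. For both $M_i/M_1$ and $f^{-1}(M_i')/M_1$ that polynomial is $\prod_{j<i}(t - \lambda_j)$. Therefore, $f(M_z) = M_z'$ for every strand $z$.

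By Proposition \ref{prop:flat}(a) with $X = \{w\}$, the line spanned by a white vertex $w$ is the intersection of the spaces $M_z$ with $w \in z^\bullet$. The same is true in $M'$. So $f(w) = c_w w$, where $c_w \neq 0$. Let $e = bw$ and $e' = bw'$ be consecutive edges at a black vertex $b$, and let $z$ be the strand passing through that corner. Apply $f$ to \eqref{twoterm} and compare the result with the same relation for $x'$. Since $w, w' \notin M_z'$, we get
$$
\frac{K'(e)}{c_wK(e)} = \frac{K'(e')}{c_{w'}K(e')}.
$$
Thus, this ratio only depends on $b$, which means that the lifts of $x$ and $x'$ to $\tilde\Gamma$ are gauge equivalent.

It follows that $x'/x$ is trivial on all faces and so is a character $\chi$ of $H_1(S, \Z)$. On the surface $S$ itself we then have $Z_\xi(x') = \chi(\xi)Z_\xi(x)$, up to a common factor. Since $x$ is positive and $x'$ is isospectral to it, $\chi$ takes the same value on the classes of all dimer covers. By Lemma \ref{lem:sc}, $\chi$ is trivial. So $x' = x$, which proves (a). \qed

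\paragraph{Proof of Corollary \ref{cor1}.}
(a) Consider the subfield of $\C(\X)$ generated by the Casimirs and the ratios $Z_\xi/Z_{\xi'}$ for all coverings. Like every intermediate field of a finitely generated extension, it is finitely generated, so finitely many coverings suffice. It is the function field of a variety $Y$, and we have a dominant rational map $\X \dashrightarrow Y$. Suppose that this map is not birational. Then the fiber product $\X \times_Y \X$ has a component other than the diagonal that dominates both factors. So for every $x$ outside a countable union of hypersurfaces there is a point $x' \neq x$ such that all our generators are defined, non-zero, and equal at $x$ and $x'$. Such an $x$ can be chosen to be positive, which contradicts Theorem \ref{thm1}(a). If the ratios commute, then all generators of $\C(\X)$ commute, so the bracket is zero.

(b) The moves are invertible, preserve positivity, and lift to coverings. They preserve the Hamiltonians up to a common factor and a shift of $\xi$ \cite{GK}. For a sequence taking $\Gamma$ to itself, the shift preserves the finite set of classes of dimer covers, so it is zero. Thus, the transformation permutes each class of mutually isospectral positive points. By Theorem \ref{thm1}, such a class has at most $\nu = k_1!\cdots k_s!$ elements. So the transformation raised to the power $\nu!$ fixes all positive points. These are Zariski dense, so that power is the identity. \qed

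\end{document}
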